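\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\Rx}{R[\mathbf{x}]}
\newcommand{\Sx}{S[\mathbf{x}]}
\newcommand{\Kx}{K[\mathbf{x}]}
\newcommand{\kapx}{\kappa[\mathbf{x}]}

\begin{document}

\title{An elementary proof of Kuroda's theorem\\
on subgroups with diagonalizable fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a group of $R$-automorphisms of $R[x_1,\ldots,x_n]$, where
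$R$ is a domain containing a field $k$, and suppose that $G$ becomes
diagonalizable over the field of fractions of $R$. Kuroda (2014) proved
that $G$ is diagonalizable over $R$ when $n=2$ and $R$ is a PID, and
also, under conditions on the weights and the fibers, when $R$ is a
regular UFD. We give a short self-contained proof of this theorem over an
arbitrary field $k$. It uses no structure theorem for plane
automorphisms, plane fibrations or residual variables, and it shows that
the regularity of $R$ is not needed.
\end{abstract}

\section{Introduction}\label{sect:intro}

Fix a field $k$ of any characteristic. For a commutative $k$-algebra
$R$, write $\Rx=R[x_1,\ldots,x_n]$. An endomorphism $\phi$ of the
$R$-algebra $\Rx$ is recorded as the tuple
$(\phi(x_1),\ldots,\phi(x_n))$, and $J\phi$ is its Jacobian matrix. The
images of $x_1$ under automorphisms are called \emph{coordinates}.
A subgroup $G$ of $\Aut_R\Rx$ is \emph{diagonalizable} if it is
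conjugate in $\Aut_R\Rx$ to a group of automorphisms of the form
$(a_1x_1,\ldots,a_nx_n)$ with $a_i\in k^*$. For a prime ideal $\p$ of
$R$ with residue field $\kappa(\p)$, the \emph{fiber} $G_\p$ is the image
of $G$ in $\Aut_{\kappa(\p)}\kappa(\p)[\x]$.

From now on $R$ is a $k$-domain with field of fractions $K$, and $G$ is a
subgroup of $\Aut_R\Rx$. Kuroda~\cite{Ku14} posed two problems.

\begin{problem}\label{prob:1}
If the generic fiber $G_{(0)}$ is diagonalizable, must $G$ be
diagonalizable?
\end{problem}

\begin{problem}\label{prob:2}
If every fiber $G_\p$ is diagonalizable, must $G$ be diagonalizable?
\end{problem}

Both are relative forms of the Linearization Problem, for which we refer
to~\cite{Kraft}. In either problem there are $f_1,\ldots,f_n\in\Kx$ and
characters $\gamma_1,\ldots,\gamma_n\in\Hom(G,k^*)$ such that
\begin{equation}\label{eq:generic}
K[f_1,\ldots,f_n]=\Kx,\qquad
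\phi(f_i)=\gamma_i(\phi)f_i\quad(\phi\in G,\ 1\le i\le n).
\end{equation}
We fix such characters. Let $\Gamma$ be the group they generate, written
multiplicatively, and let $\Gamma^{(i)}$ be the subgroup generated by the
$\gamma_j$ with $j\ne i$. These are the groups $\Gamma_{\mathcal G}$ and
$\Gamma_{\mathcal G}^{(i)}$ of~\cite{Ku14}, where $\mathcal G$ is the
image of $(\gamma_1,\ldots,\gamma_n):G\to(k^*)^n$.

We prove the following theorem.

\begin{thm}\label{thm:main}
{\rm (i)} For $n=2$, the answer to Problem~$\ref{prob:1}$ is yes under
either of these hypotheses:

{\rm (1)} $R$ is a PID;

{\rm (2)} $R$ is a UFD, and $\Gamma^{(i)}\ne\Gamma$ for $i=1$ or $i=2$.

\noindent{\rm (ii)} For $n\ge3$, the answer to Problem~$\ref{prob:2}$ is
yes when $R$ is a UFD and $\Gamma^{(i)}\ne\Gamma$ for at least $n-1$
indices $i$.
\end{thm}

With ``regular UFD'' in place of ``UFD'', this is
\cite[Thm.~1.1]{Ku14}. Here $R$ need not even be noetherian.
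Accordingly, \cite[Cor.~1.3]{Ku14} extends as follows.

\begin{cor}\label{cor:main}
Let $R$ be a UFD over $k$. If $\phi\in\Aut_RR[x_1,x_2]$ fixes a
coordinate of $K[x_1,x_2]$ and $u:=\det J\phi$ lies in
$k\setminus\{1\}$, then $\phi$ generates a diagonalizable group.
\end{cor}

The deduction is the one given in~\cite{Ku14}. If $K[f,g]=K[x_1,x_2]$
and $\phi(f)=f$, then $\phi(g)=ug+h$ with $h\in K[f]$. The pair $f$,
$g+h/(u-1)$ satisfies \eqref{eq:generic} with $\gamma_1=1\ne\gamma_2$,
so case (2) applies.

For affine PIDs over $\C$, case (1) goes back to
Kraft--Russell~\cite[Thm.~3.2]{KR}. Their proof, and the later version in
characteristic zero by Kuroda--Kutzschebauch--Pe\l ka
\cite[Lem.~3.1]{KKP}, rest on Sathaye's work~\cite{Sathaye} on polynomial
rings over a discrete valuation ring. The proof of (1) in~\cite{Ku14}
combines \cite[Thm.~3]{Sathaye} with the Jung--van der Kulk theorem and
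an analysis of the centralizer of $G$. The other cases are obtained there
from the theorem of Bhatwadekar--Dutta~\cite{BD} on residual variables,
a non-degeneration result for regular rings and, for $n=2$, Serre's
theorem on amalgams.

None of these results is used below. We keep the descent
of~\cite{KR,Ku14}: clear the denominators of $f_1,\ldots,f_n$, and examine
a relation $q$ among their reductions modulo a prime element. For $n=2$,
the earlier proofs show that $q$ is a coordinate and then complete it to
an equivariant automorphism. We only lower the degree of $q$ by one
substitution $X\mapsto X+cY^l$, which is automatically equivariant and
lifts to $R$. Its existence comes from one Jacobian identity, valid in
all characteristics. The remaining cases need little more than Gauss's
lemma and Cramer's rule. The ideas taken from earlier work are credited
in the sections where they occur.

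Section~\ref{sect:frames} sets up the descent.
Section~\ref{sect:conserved} produces the substitution, and
Section~\ref{sect:PID} uses it to prove case (1).
Section~\ref{sect:partial} treats case (2) and part (ii) together.

\section{Minimal frames}\label{sect:frames}

Assume that $R$ is a UFD and that \eqref{eq:generic} holds. For an
$R$-algebra $S$ and $\chi\in\Hom(G,k^*)$, let $\Sx_\chi$ be the set of
$h\in\Sx$ with $\phi(h)=\chi(\phi)h$ for all $\phi\in G$. Its elements
are the \emph{semi-invariants} of \emph{weight} $\chi$. The group $G$ is
diagonalizable exactly when $n$ semi-invariants generate the $R$-algebra
$\Rx$.

The monomials in $f_1,\ldots,f_n$ are semi-invariants and form a
$K$-basis of $\Kx$, so $\Kx=\bigoplus_\chi\Kx_\chi$. Since $\Rx$ is a
$G$-stable $k$-subspace, we also have
\begin{equation}\label{eq:grading}
\Rx=\bigoplus_\chi\Rx_\chi .
\end{equation}
Indeed, if $\chi(\phi)\ne\chi'(\phi)$, then the operator
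$(\phi-\chi'(\phi))/(\chi(\phi)-\chi'(\phi))$ preserves $\Rx$, is the
identity in weight $\chi$, and is zero in weight $\chi'$. A finite
product of such operators extracts the $\chi$-component of any given
element. It follows from \eqref{eq:grading} that $\Sx_\chi$ is spanned
over $S$ by the image of $\Rx_\chi$.

Call $f=(f_1,\ldots,f_n)$ a \emph{frame} if $f_i\in\Rx_{\gamma_i}$ for
each $i$ and $K[f]=\Kx$. Clearing denominators in \eqref{eq:generic}
gives a frame. For any frame, $\det Jf$ lies in
$\Rx\cap K^*=R\setminus\{0\}$. We call $f$ \emph{minimal} if $\det Jf$
has the least possible number of prime factors, counted with
multiplicity. This quantity was used in \cite[\S4]{Ku14}. In every case
of Theorem~\ref{thm:main} we shall show that $R[f]=\Rx$ for a minimal
frame $f$, which proves that $G$ is diagonalizable.

\begin{lem}\label{lem:frame}
Let $f$ be a minimal frame, and let $T=(T_1,\ldots,T_n)$ be new
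variables.

\noindent{\rm (a)} For each $i$ and each prime element $p$ of $R$, we
have
\[
f_i\notin R[f_j\mid j\ne i]+p\Rx .
\]
In particular, $f_i$ is a primitive polynomial.

\noindent{\rm (b)} If $R[f]\ne\Rx$, then there are a prime element $p$ of
$R$ and $g\in R[T]\setminus pR[T]$ such that $g$ is a coordinate of
$K[T]$ and $g(f)\in p\Rx$.
\end{lem}

\begin{proof}
(a) Suppose that $f_i=h+pf_i'$ with $h\in R[f_j\mid j\ne i]$ and
$f_i'\in\Rx$. The subalgebra $R[f_j\mid j\ne i]$ is graded, so after
taking components we may assume that $h$ and $f_i'$ have weight
$\gamma_i$. Replacing $f_i$ by $f_i'$ gives a frame with Jacobian
determinant $p^{-1}\det Jf$, contrary to minimality.

(b) Take $x_i\notin R[f]$. The isomorphism $K[T]\to\Kx$, $T\mapsto f$,
sends some coordinate $g_0$ to $x_i$. Choose $c\in K^*$ so that $g:=cg_0$
is a primitive element of $R[T]$. Then $cx_i=g(f)\in\Rx$, so $c\in R$.
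As $x_i\notin R[f]$, the element $c$ is not a unit. Any prime factor $p$
of $c$ will do.
\end{proof}

\section{Conserved polynomials}\label{sect:conserved}

This section does not involve $G$. Let $L$ be a field. A \emph{motion}
over $L$ is an endomorphism $e$ of the $L[t]$-algebra $L[t][X,Y]$ such
that
\[
e\ne\id,\qquad e\equiv\id\pmod t,\qquad \det Je=1,
\]
the derivatives being taken with respect to $X$ and $Y$. No group law in
$t$ is required. We say that $e$ \emph{conserves} $q\in L[X,Y]$ if
$e(q)=q$, and that $q$ is \emph{conserved over $L$} if some motion over
$L$ conserves it. A motion remains a motion over any extension of $L$,
and it cannot conserve both $X$ and $Y$. We need two more observations.

\medskip
\noindent(M1) \emph{If $e$ conserves $q\ne0$, then it conserves every
factor $q_1$ of $q$.} By the additivity of $\deg_t$, the polynomial
$e(q_1)$ is free of $t$. So it equals its value at $t=0$, which is $q_1$.

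\medskip
\noindent(M2) \emph{If $q$ is conserved over $L$, then so is $\sigma(q)$
for each $\sigma\in\Aut_LL[X,Y]$.} If $e$ conserves $q$, then
$\sigma e\sigma^{-1}$ is a motion by the chain rule, and it conserves
$\sigma(q)$. In particular \emph{every coordinate is conserved}, since
$(X,Y+t)$ conserves $X$.

\medskip
Put $|q|:=\deg_Xq+\deg_Yq$. Our aim is the following proposition.

\begin{prop}\label{prop:reduce}
Let $q$ be conserved over $L$ and involve both $X$ and $Y$. After
interchanging $X$ and $Y$ if necessary, there are $c\in L^*$ and $l\ge1$
such that

\noindent{\rm (a)} $|q(X+cY^l,Y)|<|q|$;

\noindent{\rm (b)} $\alpha=\beta^l$ whenever $\alpha,\beta\in L^*$ and
$q(\alpha X,\beta Y)\in Lq$.
\end{prop}

The use of leading forms for such purposes goes back to
Rentschler~\cite{Rentschler}. For invariants of additive group actions,
the shape of the leading form found below is \cite[Lem.~3.1]{Ku16}. It is
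deduced there from the Rentschler--Miyanishi--Kojima theorem and the
homogenization result of
Derksen--Hadas--Makar-Limanov~\cite[Prop.~2.2]{DHM}. We argue directly.
Our first lemma is a characteristic-free substitute for that
homogenization result, and also for the reduction of a locally nilpotent
derivation modulo $p$, which is used at the end of \cite[\S4]{Ku14} when
$R\supset\Q$.

\begin{lem}\label{lem:special}
Let $O$ be a discrete valuation ring with field of fractions $L$ and
residue field $\kappa$. If $q\in O[X,Y]$ is conserved over $L$, then its
image in $\kappa[X,Y]$ is conserved over $\kappa$.
\end{lem}

\begin{proof}
Let $\pi$ be a uniformizer, and $\nu$ the valuation with $\nu(\pi)=1$.
Let
\[
e=\Bigl(X+\sum_{j\ge1}u_jt^j,\ Y+\sum_{j\ge1}v_jt^j\Bigr),
\qquad u_j,v_j\in L[X,Y],
\]
be a motion conserving $q$. Consider the numbers $\nu(c)/j$, where
$j\ge1$ and $c$ is a nonzero coefficient of $u_j$ or $v_j$. They form a
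finite set, nonempty because $e\ne\id$. Write its minimum as $r/N$ with
$r,N\in\Z$ and $N\ge1$. Adjoin a root $\varpi$ of the Eisenstein
polynomial $Z^N-\pi$. Then $O[\varpi]$ is a discrete valuation ring with
the same residue field $\kappa$.

Substituting $\varpi^{-r}t$ for $t$ in $e(X)$ and $e(Y)$ gives another
motion conserving $q$. Each coefficient $c$ above becomes
$c\varpi^{-rj}$, of valuation $\nu(c)-jr/N$. These valuations are
nonnegative, and at least one is zero. The new motion can therefore be
reduced modulo $\varpi$, and its reduction is not the identity. This
reduction is a motion over $\kappa$ conserving the image of $q$.
\end{proof}

For a pair $w=(w_1,w_2)$ of positive integers, give $X^iY^j$ the
\emph{$w$-degree} $iw_1+jw_2$. The \emph{leading form} $q^w$ is the sum of
the terms of $q$ of highest $w$-degree. The next proof ends with a degree
estimate for a Jacobian, in the spirit of
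Bonnet--V\'en\'ereau~\cite[\S\S4--5]{BV}, who work in characteristic zero.

\begin{lem}\label{lem:leading}
Let $q$ be nonconstant and conserved over $L$. For each $w$, after
interchanging $X$ and $Y$ if necessary, we have
\[
q^w=\lambda(X-cY^l)^m\qquad
\text{for some }\lambda\in L^*,\ c\in L\text{ and }l,m\ge1 .
\]
\end{lem}

\begin{proof}
Let $d$ be the $w$-degree of $q$, and $s$ a new variable. By (M2), the
polynomial $s^dq(s^{-w_1}X,s^{-w_2}Y)\in L[s][X,Y]$ is conserved over
$L(s)$. Its value at $s=0$ is $q^w$. By Lemma~\ref{lem:special} with
$O=L[s]_{(s)}$, some motion $e=(U,V)$ over $L$ conserves $q^w$.

Let $a,b\ge1$ be the coprime integers with $aw_1=bw_2$. Over an algebraic
closure of $L$, the form $q^w$ is a constant times a product of factors
$X$, $Y$ and $X^a-cY^b$ with $c\ne0$. By (M1), $e$ conserves each factor
that occurs. If two different factors occurred, then $e$ would conserve
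$X^a$ and $Y^b$, hence $X$ and $Y$ by (M1), which is impossible. So $q^w$
is a constant times a power of a single factor. If that factor is $X$ or
$Y$, we are done.

Suppose that it is $h=X^a-cY^b$. The equality $e(h)=h$ reads
\[
U^a-X^a=c\,(V^b-Y^b).
\]
The two sides are nonzero, for otherwise $e$ would again conserve $X^a$
and $Y^b$. As $U$ and $V$ have coefficients in $L$, we get $c\in L$. We
also get $a\deg_tU=b\deg_tV>0$. The coprime integers $a$ and $b$ are not
both zero in $L$, and by symmetry we may assume that $a\ne0$ in $L$. Now
\[
\det J(h,V)=\det J(U^a-cV^b,V)=aU^{a-1}\det J(U,V)=aU^{a-1}.
\]
Since $h$ is free of $t$, the left side has $t$-degree at most
$\deg_tV$. Hence
\[
(a-1)\deg_tU\le\deg_tV=(a/b)\deg_tU,
\]
that is, $(a-1)(b-1)\le1$. As $a$ and $b$ are coprime, one of them is
$1$.
\end{proof}

\begin{proof}[Proof of Proposition~$\ref{prop:reduce}$]
Put $m:=\deg_Xq$ and $m':=\deg_Yq$. By Lemma~\ref{lem:leading}, every
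leading form of $q$ contains a pure power of $X$ or of $Y$. For
$w=(m'+1,1)$ the leading form is a single term of $X$-degree $m\ge1$, so
the monomial $X^m$ occurs in $q$. By symmetry, so does $Y^{m'}$.

Now take $w=(m',m)$. The pure powers occurring in $q$ have $w$-degree at
most $mm'$, with equality for $X^m$ and $Y^{m'}$. Since $q^w$ contains a
pure power, $q$ has $w$-degree $mm'$, and $q^w$ contains both $X^m$ and
$Y^{m'}$. By Lemma~\ref{lem:leading}, we may thus assume that
\[
q^w=\lambda(X-cY^l)^m,\qquad \lambda,c\in L^*,\quad m'=lm .
\]
As $X$ and $Y^l$ have the same $w$-degree, $q(X+cY^l,Y)$ is $\lambda X^m$
plus terms of $w$-degree less than $mm'$. Its $X$-degree is therefore $m$
and its $Y$-degree is less than $m'$. This proves (a).

In the situation of (b), comparing leading forms shows that
$(\alpha X-c\beta^lY^l)^m$ is a constant multiple of $(X-cY^l)^m$. By
unique factorization, the irreducible polynomials
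$\alpha X-c\beta^lY^l$ and $X-cY^l$ are proportional. Hence
$\alpha=\beta^l$.
\end{proof}

\section{Case (1) of Theorem~\ref{thm:main} (i)}\label{sect:PID}

Let $n=2$, let $R$ be a PID, and let $f$ be a minimal frame. Suppose that
$R[f]\ne\Rx$. Take $p$ and $g$ as in Lemma~\ref{lem:frame}~(b), writing
$X,Y$ for $T_1,T_2$. Then $\kappa:=R/pR$ is a field containing $k$. Bars
will denote reduction modulo $p$.

The coordinate $g$ is conserved over $K$ by (M2). By
Lemma~\ref{lem:special} with $O=R_{(p)}$, the nonzero polynomial $\bar g$
is conserved over $\kappa$. Since $\bar g(\bar f_1,\bar f_2)=0$, some
irreducible factor $q$ of $\bar g$ vanishes at $(\bar f_1,\bar f_2)$, and
$q$ is conserved by (M1). Thus there is a pair $(f,q)$ with the following
properties:
\begin{itemize}
\item[$(*)$] $f$ is a minimal frame, $q\in\kappa[X,Y]$ is irreducible and
conserved over $\kappa$, and $q(\bar f_1,\bar f_2)=0$.
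\end{itemize}
Keeping $p$ fixed, choose such a pair with $|q|$ as small as possible.

By Lemma~\ref{lem:frame}~(a), neither $\bar f_1$ nor $\bar f_2$ is
constant, so both are transcendental over $\kappa$. Hence $q$ involves
both variables. Moreover, the prime ideal
\[
P:=\{h\in\kappa[X,Y]\mid h(\bar f_1,\bar f_2)=0\}
\]
is not maximal. It contains the nonzero prime ideal $(q)$, and
$\kappa[X,Y]$ has dimension two, so $P=(q)$.

Take $c\in\kappa^*$ and $l\ge1$ as in Proposition~\ref{prop:reduce},
interchanging the indices $1$ and $2$ if necessary. Applying $\phi\in G$
to the equation $q(\bar f_1,\bar f_2)=0$ shows that
$q(\gamma_1(\phi)X,\gamma_2(\phi)Y)$ lies in $P$. It has the same degree
as $q$, so it is a constant multiple of $q$. Part (b) of the proposition
now gives $\gamma_1=\gamma_2^l$.

Lift $c$ to $\tilde c\in R$, and put
\[
f':=(f_1-\tilde cf_2^l,\ f_2),\qquad q':=q(X+cY^l,Y).
\]
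Since $\gamma_1=\gamma_2^l$, the pair $f'$ is a frame. It is minimal
because $\det Jf'=\det Jf$. The polynomial $q'$ is irreducible, is
conserved by (M2), and vanishes at $(\bar f'_1,\bar f'_2)$. So $(f',q')$
satisfies $(*)$, while $|q'|<|q|$ by part (a) of the proposition. This
contradiction shows that every minimal frame generates $\Rx$, and proves
case~(1).\qed

\section{Partial systems of coordinates}\label{sect:partial}

It remains to prove case (2) of (i), and (ii). Let $R$ be a UFD and $f$ a
minimal frame. After renumbering, the hypothesis on $\Gamma$ becomes
\begin{equation}\label{eq:hyp}
\gamma_i\notin\Gamma^{(i)}\qquad(1\le i<n).
\end{equation}
In particular, $\gamma_1,\ldots,\gamma_{n-1}$ are nontrivial and pairwise
distinct.

Part (b) of the next lemma, and its proof by divisibility, are adapted
from \cite[Prop.~5.4]{Ku14}. Part (a) is what makes regularity
unnecessary.

\begin{lem}\label{lem:fiber}
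Let $\p$ be a prime ideal of $R$, put $\kappa:=\kappa(\p)$, and let
$\bar f_i$ be the image of $f_i$ in $\kapx$.

\noindent{\rm (a)} None of $\bar f_1,\ldots,\bar f_{n-1}$ is constant.

\noindent{\rm (b)} If $G_\p$ is diagonalizable, then
$\kapx=\kappa[\bar f_1,\ldots,\bar f_{n-1},y]$ for some $y\in\kapx$.
\end{lem}

\begin{proof}
Fix $i<n$. A monomial in $f_1,\ldots,f_n$ that does not involve $f_i$ has
its weight in $\Gamma^{(i)}$. As $f_i$ is primitive, Gauss's lemma gives
\begin{equation}\label{eq:divide}
\Rx_\chi\subset f_i\Kx\cap\Rx=f_i\Rx
\qquad\text{for all }\chi\notin\Gamma^{(i)}.
\end{equation}

(a) Suppose that $f_i\in\p\Rx$. Taking components of weight $\gamma_i$
and using \eqref{eq:hyp} and \eqref{eq:divide}, we get
$f_i\in\p\Rx_{\gamma_i}\subset f_i\,\p\Rx$. Then $1\in\p\Rx$, which is
absurd. So $\bar f_i\ne0$. Its weight is nontrivial, so it is not
constant.

(b) Write $\kapx=\kappa[y_1,\ldots,y_n]$ with semi-invariants $y_j$.
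Their weights cannot all lie in $\Gamma^{(i)}$, because $\bar f_i$ is a
nonzero element of weight $\gamma_i\notin\Gamma^{(i)}$. So some $y_j$ has
weight $\chi\notin\Gamma^{(i)}$. Since $\kapx_\chi$ is spanned by the
image of $\Rx_\chi$, it follows from \eqref{eq:divide} that $\bar f_i$
divides $y_j$. But $y_j$ is irreducible and $\bar f_i$ is not constant,
so $y_j\in\kappa^*\bar f_i$. Different indices $i<n$ give different
indices $j$, since the weights $\gamma_i$ are distinct.
\end{proof}

In both of the cases under consideration, the following two statements
hold.
\begin{itemize}
\item[(A)] For each maximal ideal $\m$ of $R$, the images of
$f_1,\ldots,f_{n-1}$ in $(R/\m)[\x]$ are algebraically independent over
$R/\m$.
\item[(B)] For each prime element $p$ of $R$, the fiber $G_{pR}$ is
diagonalizable.
\end{itemize}
In (ii), every fiber is diagonalizable by hypothesis, so (B) holds and
(A) follows from Lemma~\ref{lem:fiber}~(b). In case (2) of (i) we have
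$n=2$, so (A) follows from Lemma~\ref{lem:fiber}~(a). By case (1), $G$ is
diagonalizable over the PID $R_{(p)}$, and reduction modulo $p$ gives
(B).

We now finish the proof of Theorem~\ref{thm:main}, by an argument of the
kind familiar from Russell--Sathaye~\cite{RS}. Suppose that
$R[f]\ne\Rx$, take $p$ as in Lemma~\ref{lem:frame}~(b), and put
$\kappa:=\kappa(pR)$. The images $\bar f_1,\ldots,\bar f_n\in\kapx$ are
then algebraically dependent over $\kappa$. By (B) and
Lemma~\ref{lem:fiber}~(b), the first $n-1$ of them are algebraically
independent, and $\kapx$ is a polynomial ring in one variable over
$C:=\kappa[\bar f_1,\ldots,\bar f_{n-1}]$. Thus $\bar f_n$ is algebraic
over $C$, and so lies in $C$. Write
\begin{equation}\label{eq:linear}
\bar f_n=c_1\bar\mu_1+\cdots+c_r\bar\mu_r,
\end{equation}
where $c_j\in\kappa$ and $\mu_1,\ldots,\mu_r$ are distinct monomials in
$f_1,\ldots,f_{n-1}$.

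Let $M$ be the matrix over $R$ whose $j$-th column lists the coefficients
of $\mu_j\in\Rx$. By (A), it has rank $r$ modulo every maximal ideal, so
its $r\times r$ minors generate the unit ideal of $R$. Comparing
coefficients in \eqref{eq:linear} gives a linear system for
$c_1,\ldots,c_r$ with matrix $\bar M$ and with constant terms in $R/pR$.
By Cramer's rule, $\bar\Delta c_j\in R/pR$ for every $r\times r$ minor
$\Delta$ of $M$. Hence $c_j\in R/pR$ for all $j$, and
\[
f_n\in R[f_1,\ldots,f_{n-1}]+p\Rx .
\]
This contradicts Lemma~\ref{lem:frame}~(a). Therefore $R[f]=\Rx$, and $G$
is diagonalizable.\qed

\end{document}
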